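\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\mfa}{\mathfrak a}
\newcommand{\mfg}{\mathfrak g}
\newcommand{\HH}{\mathbf H}
\newcommand{\cc}{\mathbf c}
\newcommand{\one}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\sL}{\sqrt{\mathcal L}}
\newcommand{\sD}{\sqrt{\Delta_\rho}}
\newcommand{\cK}{\mathcal K}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Alt}{\operatorname{Alt}}
\let\eps\varepsilon

\begin{document}

\title[Sharp growth for the shifted wave equation]{Sharp growth in time for the shifted wave equation on noncompact symmetric spaces}
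\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the wave propagators of the shifted Laplace--Beltrami operator on a noncompact symmetric space of rank $l$ and pseudo-dimension $\nu$, and of the distinguished Laplacian $\cL$ on its Iwasawa group. We prove a single pointwise bound for the kernel, free of logarithms and valid up to the walls. For $\psi\not\equiv0$ smooth and decreasing fast enough, the $L^p$ operator norm of $e^{it\sL}\psi(\sL)$ is shown to be comparable to $(1+|t|)^{(\nu-1)/2}$ if $p=1,\infty$, which proves a conjecture of Kuznetsova and Song, and to $(1+|t|)^{l|1/p-1/2|}$ if $1<p<\infty$. The second exponent is smaller than the one given by interpolation, even in rank one. At the critical Sobolev regularity we obtain the bound $(1+|t|)^{(\nu-1)|1/p-1/2|}$ proposed by Wang, Yan and Zhang.
\end{abstract}

\maketitle

\section{Introduction}

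Throughout the paper, $X=G/K$ is a Riemannian symmetric space of noncompact type, of dimension $n$ and rank $l$. We write $d$ for the number of reduced positive roots, $\nu=2d+l$ for the pseudo-dimension, $|x|=|x^+|$ for the distance from $x$ to the origin, and $\varphi_0$ for the ground spherical function.

Two operators with spectrum $[0,\infty)$ are attached to $X$: the shifted Laplacian $\Delta_\rho=-\Delta-|\rho|^2$, and the distinguished Laplacian $\cL$ on the Iwasawa group $S\simeq X$. They are unitarily equivalent on $L^2$. In contrast with $\Delta_\rho$, the operator $\cL$ has compactly supported $L^p$ multipliers for every $p$ \cite{Heb,CGHM}. Given a function $\psi$ on $[0,\infty)$, we consider
\[
k_t=\text{the kernel of } e^{it\sD}\psi(\sD),\qquad T_t=e^{it\sL}\psi(\sL).
\]
We put
\[
\tau=1+|t|,\qquad \sigma=|1/p-1/2|,
\]
and write $\psi\in\mathcal S^{-\gamma}$ if $|\psi^{(j)}(r)|\le C_j(1+r)^{-\gamma-j}$ for all $j\ge0$.

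In rank one, where $\nu=3$, M\"uller and Thiele \cite{MT} and M\"uller and Vallarino \cite{MV} proved that $\cos(t\sL)(1+\cL)^{-\gamma/2}$ has norm $O(\tau^{2\sigma})$ on $L^p$ when $\gamma>(n-1)\sigma$. On the $ax+b$ groups this growth is sharp for $p=1$ \cite{AKRZ}. Wang and Yan \cite{WY1} and Wang, Yan and Zhang \cite{WYZ} reached the critical value $\gamma=(n-1)\sigma$ for $1<p<\infty$, and a weak type $(1,1)$ estimate on the $ax+b$ groups is proved in \cite{WY2}. The paper \cite{WYZ} conjectures the exponent $(\nu-1)\sigma$ in higher rank and asks for an estimate at the critical regularity.

In higher rank, the unshifted equation was treated by Anker and Zhang \cite{AZ}. For the shifted one, the best result known to us is due to Kuznetsova and Song.

\begin{theorem*}[\cite{KS}]
Let $l\ge2$, and let $\psi$ and its first $\nu$ derivatives decrease fast enough. Then $|k_t(x)|\lesssim|t|^{-\nu}(1+|x|)^\nu\varphi_0(x)$, and for large $|t|$
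\[
e^{\rho(x^+)}|k_t(x)|\lesssim
\begin{cases}|t|^{(1-l)/2}(\log|t|)^d,&|x|\le3|t|,\\ |x|^{-d-l},&|x|>3|t|.\end{cases}
\]
A fourth bound, with a further power of $\log|t|$, holds away from the sphere $|x|=|t|$. Moreover, $\|T_t\|_{1\to1}\lesssim|t|^{(\nu-1)/2}(\log|t|)^{3d+3+(3l+1)/2}$.
\end{theorem*}

They conjecture that the exponents $\nu$ and $(\nu-1)/2$ are optimal. They also report that Gadzi\'nski had obtained the $L^1$ bound without logarithms for the function $\cos(tr)e^{-r^2}$.

Our first result replaces the four pointwise bounds by one stronger bound. It is given here in a short form.

\begin{theorem*}[Theorem \ref{th-point}]
If $\psi$ and its first $\max(\nu,4)$ derivatives are integrable against $(1+r)^{n+\nu/2}$, then for all $t$ and $x$
\[
|k_t(x)|\lesssim\frac{(1+|t|)\,\varphi_0(x)}{\big[(1+|t|+|x|)\,(1+||t|-|x||)\big]^{(\nu+1)/2}} .
\]
\end{theorem*}

The quotient by $\varphi_0$ is thus dominated by the complex-time Poisson kernel of $\R^\nu$. The decay $|t|^{-\nu}$ at fixed $x$ is attained whenever $\psi(0)\ne0$. Next we find the exact growth of $T_t$ on every $L^p$.

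\begin{theorem*}[Theorems \ref{th-L1} and \ref{th-Lp}]
Let $\psi\in\mathcal S^{-\gamma}$, $\psi\not\equiv0$. For all $t\in\R$,
\[
\|T_t\|_{p\to p}\asymp
\begin{cases}
\tau^{(\nu-1)/2}&\text{if } p\in\{1,\infty\}\text{ and }\gamma>(n-1)/2,\\
\tau^{\,l\,|1/p-1/2|}&\text{if } 1<p<\infty\text{ and }\gamma>(3n-2l)\sigma.
\end{cases}
\]
\end{theorem*}

The first line proves the $L^1$ conjecture of \cite{KS}, and lowers the required decay from $\gamma>7(n-l)+2$ to the Euclidean threshold. The second line shows that the exponent jumps at $p=1$: for $1<p<\infty$ it is governed by the rank and not by the pseudo-dimension. In rank one it equals $\sigma$, half the exponent of \cite{MT,MV,WYZ}. Finally, we answer the question of \cite{WYZ} for the cosine propagator.

\begin{theorem*}[Theorem \ref{th-crit}]
If $l\ge2$, $1<p<\infty$ and $\psi\in\mathcal S^{-(n-1)\sigma}$, then $\|T_t\|_{p\to p}\lesssim\tau^{(\nu-1)\sigma}$.
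\end{theorem*}

The order $(n-1)\sigma$ cannot be lowered, for local reasons \cite{SSS}. One case is not settled here. For $1<p<\infty$ and $(n-1)\sigma\le\gamma\le(3n-2l)\sigma$, we only locate the growth between $\tau^{l\sigma}$ and $\tau^{(\nu-1)\sigma}$; see Remark \ref{rem-gap}.

We now describe the method. In Section \ref{sec-dec} the spherical vector of the principal series is written as an alternating sum of intertwining operators applied to one vector which is \emph{integrable} on the open Bruhat cell. The identity is exact and uniform in the spectral parameter. Its model is Casselman's proof \cite{Cas} of Macdonald's formula for $p$-adic groups. It gives an expansion of spherical functions with no remainder. The closest uniform result we know for real groups is the upper bound of Brumley, Marshall, Matz and Peterson \cite[Theorem 2.4]{BMMP}, proved by other means.

In Section \ref{sec-point} this expansion reduces the kernel to a radial kernel on $\R^\nu$. Section \ref{sec-L1} treats $L^1$ norms and the critical regularity. It uses the Cauchy--Schwarz inequality against $\varphi_0$ as in \cite{CGHM}, and atoms as in \cite{SSS}. In Section \ref{sec-Lp} the same identity factors functions of $\cL$ through singular integrals with values in a Hilbert space. Operator-valued methods were used on the $ax+b$ groups by Martini \cite{Mar}. The matching lower bound comes from waves reflected by a wall.

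\section{Notations and Preliminaries}

Implicit constants may depend on $G$, $p$, $\psi$ and auxiliary exponents, but never on $t$. In estimates, $N$ denotes an arbitrarily large integer. The \emph{spectrum} of a function on $\R$ is the support of its Fourier transform.

\subsection{Symmetric spaces}
We take for $G$ the identity component of $\operatorname{Aut}(\mfg)$. Let $G=KAN$ be an Iwasawa decomposition, and write $g\in K\exp(\HH(g))N$. Let $M$ be the centralizer of $A$ in $K$, $P=MAN$, $B=G/P=K/M$, and let $V$ be the nilpotent group opposite to $N$. The Weyl group is $W$. We identify $\mfa^*$ with $\mfa$ by the Killing form.

Let $\Sigma_r^+$ be the set of reduced positive roots. For $\alpha\in\Sigma_r^+$, let $H_\alpha\perp\ker\alpha$ be the vector with $\alpha(H_\alpha)=1$, and put $\lambda_\alpha=\lambda(H_\alpha)$ and $n_\alpha=m_\alpha+m_{2\alpha}$. Then $\sum n_\alpha=n-l$. The functions
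\[
\varpi(\lambda)=\prod_{\alpha\in\Sigma_r^+}\lambda_\alpha,\qquad \Pi(\lambda)=\prod_{\alpha\in\Sigma_r^+}\tanh\lambda_\alpha
\]
are anti-invariant under $W$, and $\varpi$ is a harmonic polynomial of degree $d$. We have $|\HH(g)|\le|g|$, and for $v\in V$ and $\eps>0$ \cite[Ch.~IV, \S6]{Hel}
\begin{equation}\label{HV}
|\HH(v)|\le C\rho(\HH(v)),\qquad \int_Ve^{-(1+\eps)\rho(\HH(v))}\,dv<\infty .
\end{equation}

\subsection{Spherical Fourier analysis}
Let $\varphi_\lambda(g)=\int_Ke^{(i\lambda-\rho)\HH(gk)}dk$. The kernel of $F(\sD)$ is
\begin{equation}\label{inv}
k_F(x)=C\int_{\mfa^*}F(|\lambda|)\,\varphi_\lambda(x)\,|\cc(\lambda)|^{-2}d\lambda ,
\end{equation}
and $k_F(x^{-1})=k_F(x)$. By the Gindikin--Karpelevich and Stirling formulas, $|\cc(\lambda)|^{-2}=C\prod_{\Sigma_r^+}|\cc_\alpha(\lambda_\alpha)|^{-2}$, where
\begin{equation}\label{cfun}
|\cc_\alpha(z)|^{-2}=z^2q_\alpha(z),\quad q_\alpha(z)\asymp(1+|z|)^{n_\alpha-2},\quad|q_\alpha^{(j)}(z)|\lesssim(1+|z|)^{n_\alpha-2-j}.
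\end{equation}
For $H\in\overline{\mfa^+}$ we have \cite{Ank}
\begin{equation}\label{phi0}
\varphi_0(e^H)\asymp e^{-\rho(H)}\prod_{\alpha\in\Sigma_r^+}(1+\alpha(H)).
\end{equation}
Integration in polar coordinates then gives, for $f\ge0$,
\begin{equation}\label{vol}
\int_Xf(|x|)\,\varphi_0(x)^2dx\lesssim\int_0^\infty f(h)(1+h)^{\nu-1}dh .
\end{equation}
We also use finite propagation speed \cite{CGT}: if $F$ is even and bounded, with spectrum in $[-h,h]$, then $k_F$ is supported in $\{|x|\le h\}$.

Fix an even $\chi_0\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and put $\chi(r)=\chi_0(r)-\chi_0(2r)$. Fix an even Schwartz function $\vartheta$ whose Fourier transform is nonnegative, supported in $[-\frac12,\frac12]$ and equal to $1$ near $0$. Then $\vartheta>0$ on $[-2,2]$. We write $\vartheta_h(r)=h\vartheta(hr)$.

\subsection{Distinguished Laplacian}
We realize $S$ as $VA$, with points $x=ve^H$ and $H_x=H$. All spaces $L^p(S)$ refer to the right Haar measure $d\mu=dv\,dH$. The Riemannian measure is $dx=e^{2\rho(H)}d\mu$, and $|H_x-H_y|\le\operatorname{dist}(x,y)$. The distinguished Laplacian is
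\begin{equation}\label{L}
\cL=e^{\rho(H)}\Delta_\rho\,e^{-\rho(H)}=-\Delta_\mfa-\sum_{\alpha>0}e^{-2\alpha(H)}\sum_jX_{\alpha,j}^2,
\end{equation}
where $(X_{\alpha,j})_j$ is a suitable basis of $\mfg_{-\alpha}$, acting by left-invariant fields on $V$. The Cartan involution and the inversion carry $\cL$ to the operator of \cite{KS} and preserve all $L^p$ norms. We have
\begin{equation}\label{kerL}
F(\sL)f(x)=\int_Sk_F(y^{-1}x)\,e^{\rho(H_x+H_y)}f(y)\,d\mu(y).
\end{equation}
The mean of $e^{-\rho(H_x)}$ over the $K$-orbit of $x$ is $\varphi_0(x)$. Hence, for every $K$-biinvariant $\kappa\ge0$ and $y\in S$,
\begin{equation}\label{schur}
\int_S\kappa(y^{-1}x)e^{\rho(H_x+H_y)}d\mu(x)=\int_X\kappa\,\varphi_0\,dx .
\end{equation}
In particular $\|F(\sL)\|_{1\to1}=\int|k_F|\varphi_0$, as in \cite[Lemma 1.3]{CGHM}. The kernel in \eqref{kerL} is symmetric, so the norms on $L^p$ and $L^{p'}$ coincide. We may therefore always assume $p\le2$.

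\subsection{Intertwining operators}\label{sec-int}
For $\lambda\in\mfa^*$, let $\pi_\lambda$ be the representation by left translations on functions satisfying $\Phi(gman)=e^{(i\lambda-\rho)\log a}\Phi(g)$. It is unitary for the norm $\int_K|\Phi|^2=\int_V|\Phi|^2$. By restriction to $K$, all $\pi_\lambda$ act on $L^2(B)$. The vector $h\in L^2(B)$ then restricts to $V$ as
\begin{equation}\label{noncpt}
v\mapsto h(vP)\,e^{(i\lambda-\rho)\HH(v)}.
\end{equation}
We have $\varphi_\lambda(y^{-1}x)=\langle\pi_\lambda(y)\one,\pi_\lambda(x)\one\rangle$. The representation $\pi_\lambda$ is irreducible \cite{Kos}, and $\varphi_{w\lambda}=\varphi_\lambda$. So for $\lambda'\in W\lambda$ there is a unique unitary $U(\lambda',\lambda)$ with
\[
U(\lambda',\lambda)\,\pi_\lambda(g)\one=\pi_{\lambda'}(g)\one\qquad(g\in G).
\]
It intertwines $\pi_\lambda$ with $\pi_{\lambda'}$, and $U(\lambda'',\lambda')U(\lambda',\lambda)=U(\lambda'',\lambda)$.

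Let $\alpha$ be a simple root, with reflection $s_\alpha$, rank one subgroup $G_\alpha$ and parabolic subgroup $P_\alpha=P\cup Ps_\alpha P$. Put $K_\alpha=K\cap G_\alpha$, $V_\alpha=V\cap G_\alpha$ and $\rho_\alpha=\rho(H_\alpha)$. Then $V=V^\alpha V_\alpha$, where $V^\alpha$ is opposite to the unipotent radical $N^\alpha$ of $P_\alpha$. Let $\pi^\alpha_z$ and $U_\alpha(z):\pi_z^\alpha\to\pi^\alpha_{-z}$ be the above objects for $G_\alpha$. We need two standard facts \cite{KnSt,Sch}.

\smallskip
(I1) \emph{The operator $U(s_\alpha\lambda,\lambda)$ acts by $U_\alpha(\lambda_\alpha)$ on the functions $x\mapsto\Phi(gx)$, $x\in G_\alpha$.} Thus it acts separately on each fibre $kK_\alpha M/M$ of $B\to G/P_\alpha$, and on each coset $uV_\alpha$, $u\in V^\alpha$.

Indeed, it suffices to consider $\Phi=\pi_\lambda(g_0)\one$. Write $g_0^{-1}g=kx_0e^Yn_0$ with $k\in K$, $x_0\in G_\alpha$, $Y\in\ker\alpha$ and $n_0\in N^\alpha$. Then $\Phi(g\,\cdot)=e^{(i\lambda-\rho)(Y)}\pi^\alpha_{\lambda_\alpha}(x_0^{-1})\one$, and the scalar is the same for $\lambda$ and $s_\alpha\lambda$.

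\smallskip
(I2) \emph{On $L^2(V_\alpha)$, and for $z\neq0$, the operator $U_\alpha(z)$ is a convolution whose kernel away from the identity is $C\cc_\alpha(-z)^{-1}|v|^{-2\rho_\alpha-2iz}$.} Here $|v|$ is a homogeneous norm, smooth away from the identity, and $2\rho_\alpha$ is the homogeneous dimension of $V_\alpha$.

\section{A decomposition of the spherical vector}\label{sec-dec}

Let $C_b^\infty$ be the space of smooth functions on $\mfa^*$ that are bounded together with all their derivatives. For a family $\xi:\mfa^*\to L^2(B)$, put
\[
\Alt\xi(\lambda)=\sum_{w\in W}\det(w)\,U(\lambda,w\lambda)\,\xi(w\lambda).
\]

\begin{theorem}\label{th-dec}
There are $\eps>0$ and a finite sum $\eta(\lambda)=\sum_ja_j(\lambda)h_j$, with $a_j\in C_b^\infty$ and $h_j\in C(B)$, such that
\[
\Pi(\lambda)\one=\Alt\eta(\lambda)\quad(\lambda\in\mfa^*),\qquad|h_j(vP)|\le Ce^{-\eps\rho(\HH(v))}\quad(v\in V).
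\]
\end{theorem}

We use some elementary real algebraic geometry \cite[Ch.~2]{BCR}. Identify $B$ with an orbit $\Ad(K)H_0$, $H_0\in\mfa^+$. It is a compact semialgebraic set. The subgroups introduced above and the action of $G$ on $B$ are semialgebraic, and so is every set or map defined from them by a first-order formula.

Choosing representatives of $W$ in $K$, put $\Omega_w=wVP/P$. These open sets cover $B$. Let $\mathcal F_w$ be the linear span of the families $a(\lambda)h$, where $a\in C_b^\infty$ and $h$ is continuous, semialgebraic and zero outside $\Omega_w$.

\begin{lemma}\label{lem-step}
For $w\in W$ and a simple root $\alpha$, we have $\Alt\mathcal F_{ws_\alpha}\subset\Alt\mathcal F_w$.
\end{lemma}

\begin{proof}
Write $s=s_\alpha$ and $z=\lambda_\alpha$. Call $\xi$ \emph{symmetric} if $U(s\lambda,\lambda)\xi(\lambda)=\xi(s\lambda)$ for all $\lambda$. In that case $\Alt\xi=0$, since the terms indexed by $w'$ and $sw'$ cancel. Given $ah\in\mathcal F_{ws}$, we look for a symmetric $\xi$ with $ah-\xi\in\mathcal F_w$.

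\textbf{Step 1.} The open set $\Omega=wV^\alpha P_\alpha/P$ is a union of fibres of $B\to G/P_\alpha$, and is homeomorphic to $V^\alpha\times P_\alpha/P$. It contains $\Omega_w$, and also $\Omega_{ws}$, because $s$ normalizes $V^\alpha$. Since $P_\alpha/P=V_\alpha P/P\sqcup\{sP\}$, each fibre in $\Omega$ has exactly one point outside $\Omega_w$. For $b\in\Omega$, let $b^\infty$ be this point in the fibre of $b$. The map $b\mapsto b^\infty$ is continuous and semialgebraic.

Put $h_0(b)=h(b^\infty)$ on $\Omega$ and $h_0=0$ elsewhere. The maximum of $|h|$ over the fibre of $b$ is continuous in $b$, vanishes off $\Omega$, and dominates $|h_0(b)|$. Hence $h_0$ is continuous on $B$. Next put $Y(kM)=\Ad(k)H_\alpha/|H_\alpha|$ and
\[
f(b)=\langle Y(b),Y(b^\infty)\rangle\qquad(b\in\Omega).
\]
This function is bounded, continuous and semialgebraic, and $f(b^\infty)=1$. Therefore $h-h_0$ and $h_0(1-f)$, extended by zero, are continuous, semialgebraic and zero outside $\Omega_w$.

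\textbf{Step 2.} Parametrize a fibre in $\Omega$ by $kk'M$, $k'\in K_\alpha$, where $kM$ is its point outside $\Omega_w$. On it $h_0$ is constant, and $f$ equals $f_\alpha(k')=\langle\Ad(k')H_\alpha,H_\alpha\rangle/|H_\alpha|^2$. The differential of $\HH\circ\exp$ at $0\in\mathfrak p$ is the orthogonal projection onto $\mfa$. Hence
\[
\frac d{du}\Big|_{u=0}\pi_z^\alpha(e^{uH_\alpha})\one=(\rho_\alpha-iz)f_\alpha ,
\]
and $U_\alpha(z)$ maps $(\rho_\alpha-iz)f_\alpha$ to $(\rho_\alpha+iz)f_\alpha$. By (I1), the family
\[
\xi(\lambda)=a_0(\lambda)\,h_0+a_1(\lambda)(\rho_\alpha-iz)\,h_0f
\]
is symmetric whenever $a_0$ and $a_1$ are $s$-invariant.

\textbf{Step 3.} Choose
\[
a_1(\lambda)=\frac{a(s\lambda)-a(\lambda)}{2iz},\qquad\tilde a=(\rho_\alpha-iz)a_1,\qquad a_0=a-\tilde a .
\]
Then $a_1$ and $a_0$ are $s$-invariant. Also $\tilde a\in C_b^\infty$: this is clear for $|z|\ge1$, and for $|z|\le1$ we write $a_1$ as an integral of a derivative of $a$. Finally,
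\[
ah-\xi=a\,(h-h_0)+\tilde a\,h_0(1-f)\in\mathcal F_w .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-dec}]
Since $\Pi$ is anti-invariant, $\Pi\one=|W|^{-1}\Alt(\Pi\one)$. The distances to the complements of the $\Omega_w$, divided by their sum, form a continuous semialgebraic partition of unity. Hence $\Pi\one\in\sum_w\mathcal F_w$. By Lemma \ref{lem-step} and induction on the length of $w$, we get $\Pi\one=\Alt\eta$ with $\eta=\sum a_jh_j\in\mathcal F_1$.

Let $e$ be a unit vector spanning the line $\bigwedge^{n-l}\mathfrak n$ in $\bigwedge^{n-l}\mfg$, and put $D(kM)=|\langle ke,e\rangle|$. For $v\in V$ we have $\langle ve,e\rangle=1$, and so $D(vP)=e^{-2\rho(\HH(v))}$. Thus the continuous semialgebraic function $D$ can vanish only where all $h_j$ vanish. The {\L}ojasiewicz inequality \cite[Corollary 2.6.7]{BCR} gives $|h_j|\le CD^{\eps/2}$ for some $\eps>0$.
\end{proof}

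\begin{corollary}\label{cor-exp}
There is a bounded family $(\beta_H)_{H\in\mfa}$ in $C_b^\infty$ such that, for all $\lambda\in\mfa^*$ and $H\in\mfa$,
\[
\Pi(\lambda)\,\varphi_\lambda(e^H)=e^{-\rho(H)}\sum_{w\in W}\det(w)\,e^{i(w\lambda)(H)}\beta_H(w\lambda).
\]
\end{corollary}

\begin{proof}
Pair the identity of Theorem \ref{th-dec} with $\pi_\lambda(e^{-H})\one$. This gives
\[
\Pi(\lambda)\varphi_\lambda(e^H)=\sum_w\det(w)\langle\pi_{w\lambda}(e^{-H})\one,\eta(w\lambda)\rangle .
\]
By \eqref{noncpt}, $\langle\pi_\lambda(e^{-H})\one,\eta(\lambda)\rangle=e^{(i\lambda-\rho)(H)}\beta_H(\lambda)$, where
\[
\beta_H(\lambda)=\sum_j\overline{a_j(\lambda)}\int_Ve^{(i\lambda-\rho)\HH(e^Hve^{-H})}\,e^{(-i\lambda-\rho)\HH(v)}\,\overline{h_j(vP)}\,dv .
\]
By \eqref{HV}, every $\lambda$-derivative of the first exponential is uniformly bounded. Every $\lambda$-derivative of the rest of the integrand is $O(e^{-(1+\eps/2)\rho(\HH(v))})$, which is integrable.
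\end{proof}

\section{Global estimates for the wave kernel}\label{sec-point}

We say that $\psi$ satisfies $(A_m)$ if $\psi\in C^m([0,\infty))$ and
\[
\|\psi\|_{(m)}=\|\psi\|_{C^m[0,2]}+\sum_{j\le m}\int_0^\infty|\psi^{(j)}(r)|(1+r)^{n+\nu/2}dr<\infty .
\]
Put $m_0=\max(\nu,4)$, so that $m_0=\nu$ if $l\ge2$. For $y\ge0$ and integers $b\ge1$, define
\begin{align*}
\omega_0(t,y)&=\tau\,(\tau+y)^{-(\nu+1)/2}\,(1+|y-|t||)^{-(\nu+1)/2},\\
\omega_b(t,y)&=(\tau+y)^{-(\nu-1)/2}\,(1+|y-|t||)^{-(\nu+1)/2-b}.
\end{align*}

\begin{theorem}\label{th-point}
The following hold for all $t\in\R$ and $x\in G$.
\begin{enumerate}
\item If $\psi$ satisfies $(A_{m_0})$, then $|k_t(x)|\le C_G\|\psi\|_{(m_0)}\,\omega_0(t,|x|)\,\varphi_0(x)$.
\item If $\psi$ satisfies $(A_{\nu+b+1})$ and $\psi^{(j)}(0)=0$ for $j<b$, where $b\ge1$, then $|k_t(x)|\lesssim\omega_b(t,|x|)\,\varphi_0(x)$.
\end{enumerate}
\end{theorem}

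\begin{remark}
By \eqref{phi0}, statement (1) bounds $|k_t(x)|$ by
\[
\begin{cases}\tau^{-\nu}\varphi_0(x),&|x|\le|t|/2,\\
\tau^{(1-l)/2}(1+||x|-|t||)^{-(\nu+1)/2}e^{-\rho(x^+)},&|x|\le3\tau,\\
\tau\,|x|^{-d-l-1}e^{-\rho(x^+)},&|x|\ge3\tau.\end{cases}
\]
Compared with \cite[Theorem 4.1]{KS}, all logarithms disappear, a power of $|x|$ is gained at infinity, and the factor $\varphi_0$ gives a further gain near the walls. Our weight $n+\nu/2$ lies between the weights $n-1$ and $7(n-l)+1$ used in different parts of that theorem; some of those parts need fewer derivatives.
\end{remark}

\subsection{Some lemmas}
Let $\cK_F(|y|)=\int_{\R^\nu}F(|\xi|)e^{i\xi\cdot y}d\xi$. Put $\tilde F(r)=(1+r^2)^{s/2}F(r)$ with $s=n-d-l/2+1$, and note that $s+\nu-1=n+\nu/2$.

\begin{lemma}\label{lem-transf}
If $\int_0^\infty|F(r)|(1+r)^{n+\nu/2}dr<\infty$, then
\[
|k_F(x)|\le C_N\,\varphi_0(x)\,\sup_{y\ge0}\ |\cK_{\tilde F}(y)|\,(1+|y-|x||)^{-N}.
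\]
\end{lemma}

\begin{proof}
Let $H\in\overline{\mfa^+}$. Insert Corollary \ref{cor-exp} in \eqref{inv} and use $W$-invariance:
\[
k_F(e^H)=Ce^{-\rho(H)}\int_{\mfa^*}\tilde F(|\lambda|)\,\varpi(\lambda)\,e^{i\lambda(H)}\,\tilde\beta_H(\lambda)\,d\lambda,\qquad
\tilde\beta_H=\frac{|\cc|^{-2}\,\beta_H}{\Pi\,\varpi\,(1+|\lambda|^2)^{s/2}} .
\]
By \eqref{cfun}, $\tilde\beta_H$ is smooth and all its derivatives are $O((1+|\lambda|)^{-l/2-1})$, uniformly in $H$. So $\tilde\beta_H$ is bounded in every $L^2$ Sobolev space. Hence $\tilde\beta_H(\lambda)=\int_\mfa g_H(Y)e^{-i\lambda(Y)}dY$, with $\int|g_H(Y)|(1+|Y|)^NdY\le C_N$.

Since $\varpi$ is harmonic of degree $d$, and $l+2d=\nu$, the Hecke--Bochner identity \cite[Ch.~IV, Theorem 3.10]{SW} gives
\[
\int_{\mfa^*}\tilde F(|\lambda|)\varpi(\lambda)e^{i\lambda(Y)}d\lambda=C\,\varpi(Y)\,\cK_{\tilde F}(|Y|).
\]
Therefore
\[
k_F(e^H)=Ce^{-\rho(H)}\int_\mfa g_H(Y)\,\varpi(H-Y)\,\cK_{\tilde F}(|H-Y|)\,dY .
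\]
By \eqref{phi0}, $e^{-\rho(H)}|\varpi(H-Y)|\lesssim(1+|Y|)^d\varphi_0(e^H)$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem-eucl}
Let $F(r)=e^{itr}\psi(r)$. Under the assumptions of Theorem \ref{th-point}, with $b=0$ in case (1), we have $|\cK_{\tilde F}(y)|\lesssim\omega_b(t,y)$.
\end{lemma}

\begin{proof}
Put $\delta=|y-|t||$. The Fourier transform of the unit sphere of $\R^\nu$ has the form $\sum_\pm e^{\pm iu}a_\pm(u)$, with $|a_\pm^{(j)}(u)|\lesssim(1+u)^{-(\nu-1)/2-j}$ for $u\ge0$.

Let $g\in C^m([0,\infty))$ vanish to order $b'\le m$ at $0$, with $g^{(j)}$ integrable against $(1+r)^{\nu-1}$ for $j\le m$. Split $g$ into $(1-\chi_0)g$ and the pieces $\chi(\cdot/R)g$, with $R\le1$ dyadic. The $j$-th derivative of such a piece is $O(R^{b'-j})$. Pass to polar coordinates and integrate by parts $m$ times in $r$. Since $|t\pm y|\ge\delta$, we get
\begin{equation}\label{dy1}
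|\cK_{e^{itr}g}(y)|\lesssim\sum_{R\le1}R^{\nu+b'}(1+Ry)^{-(\nu-1)/2}(1+R\delta)^{-m},
\end{equation}
where the term $R=1$ also covers $(1-\chi_0)g$. As $R(\tau+y)\le2(1+Ry)(1+R\delta)$, this implies
\begin{equation}\label{dy2}
|\cK_{e^{itr}g}(y)|\lesssim(\tau+y)^{-(\nu-1)/2}\sum_{R\le1}R^{(\nu+1)/2+b'}(1+R\delta)^{(\nu-1)/2-m}.
\end{equation}
In case (2), take $g=\tilde\psi$, $b'=b$ and $m=\nu+b+1$. The last sum is then $O((1+\delta)^{-(\nu+1)/2-b})$, as required.

In case (1), write $\tilde\psi=\psi(0)e^{-r}+g$. The first term contributes a multiple of the Poisson kernel
\[
(1-it)\big((1-it)^2+y^2\big)^{-(\nu+1)/2},
\]
whose modulus is comparable to $\omega_0(t,y)$. For $g$ take $b'=1$ and $m=m_0$. Each term of the sum in \eqref{dy2} is at most $R(1+\delta)^{-(\nu+1)/2}$, which settles the range $y\le2\tau$. If $y>2\tau$, then $\delta\asymp y$. Since $m_0>(\nu+3)/2$, the sum \eqref{dy1} is then $O(y^{-\nu-1})$, and $y^{-\nu-1}\lesssim\omega_0(t,y)$.
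\end{proof}

\subsection{Proof of Theorem \ref{th-point}}
We have $\omega_b(t,y)\le\omega_b(t,y')(1+|y-y'|)^{\nu+b+1}$ for all $y,y'\ge0$. It remains to combine Lemmas \ref{lem-transf} and \ref{lem-eucl}.\qed

\begin{remark}
The decay $\tau^{-\nu}$ is optimal, as conjectured in \cite{KS}. Indeed, $k_t(x)=\int_0^\infty e^{itr}\psi(r)\xi_x(r)dr$, where $\xi_x(r)=Cr^{l-1}\int_{|\omega|=1}\varphi_{r\omega}(x)|\cc(r\omega)|^{-2}d\omega$. For fixed $x$, all derivatives of $\xi_x$ are $O((1+r)^{n-1})$, and $\xi_x(r)=c\,\varphi_0(x)r^{\nu-1}+O(r^\nu)$ with $c>0$. Integrating by parts $\nu$ times and using the Riemann--Lebesgue lemma, we find
\[
\lim_{|t|\to\infty}t^\nu k_t(x)=c\,i^\nu(\nu-1)!\,\psi(0)\,\varphi_0(x).
\]
\end{remark}

\section{$L^1$ norms for the distinguished Laplacian}\label{sec-L1}

\begin{theorem}\label{th-L1}
Suppose that $\psi\not\equiv0$ satisfies $(A_{m_0})$, or belongs to $\mathcal S^{-\gamma}$ with $\gamma>(n-1)/2$. Then $\|T_t\|_{1\to1}\asymp\tau^{(\nu-1)/2}$ for all $t\in\R$.
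\end{theorem}

By a \emph{bump at scale $R$} we mean a function $g$ supported in $[R/2,2R]$ with $|g^{(j)}|\le C_jR^{-j}$ for all $j$.

\begin{lemma}\label{lem-shell}
Let $g$ be a bump at scale $R\ge1$, and let $k$ be the kernel of $e^{it\sD}g(\sD)$. For all $\delta\ge0$,
\[
\int_{||x|-|t||\ge\delta}|k|\,\varphi_0\,dx\lesssim R^{(n-1)/2}\,\tau^{(\nu-1)/2}\,(1+R\delta)^{-N}.
\]
\end{lemma}

\begin{proof}
We may assume $t\ge0$. By \eqref{vol}, the integral of $\varphi_0^2$ over $||x|-t|\le2^j/R$ is $O(2^{j\nu}R^{-1}\tau^{\nu-1})$. By the Cauchy--Schwarz inequality on dyadic shells, it is therefore enough to prove
\begin{equation}\label{L2}
\|k\|_{L^2(||x|-t|\ge\delta)}\lesssim R^{n/2}(1+R\delta)^{-N}.
\end{equation}
For $R\delta\le1$ this is the Plancherel formula, so let $R\delta>1$. For any bump $a$ at scale $R$, the function $a^\flat=a*\vartheta_\delta$ has spectrum in $[-\delta/2,\delta/2]$, and
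\begin{equation}\label{flat}
|a(r)-a^\flat(r)|\lesssim(R\delta)^{-N}(1+|r|/R)^{-N}.
\end{equation}

\textbf{Outside the sphere.} The even function $e^{itr}g^\flat(r)+e^{-itr}g^\flat(-r)$ has a kernel vanishing for $|x|\ge t+\delta$. By \eqref{flat} and the Plancherel formula, this kernel differs from $k$ by $O(R^{n/2}(R\delta)^{-N})$ in $L^2$.

\textbf{Inside the sphere.} Let $f\in C_c^\infty$ be $K$-biinvariant and supported in $|x|\le t-\delta$. For a regular unit vector $\omega$ and $r\in\R$, put
\[
u_\omega(r)=\int f\varphi_{r\omega}\,dx,\qquad w_\omega(r)=|r|^{l-1}|\cc(r\omega)|^{-2}.
\]
Then $\iint|u_\omega|^2w_\omega\,dr\,d\omega=C\|f\|_2^2$, and
\[
\int kf\,dx=C\int I_\omega\,d\omega,\qquad I_\omega=\int e^{itr}g(r)\,u_\omega(r)\,w_\omega(r)\,dr .
\]
Since $|\HH(xk')|\le|x|$ for $k'\in K$, the Schwartz function $u_\omega$ has spectrum in $[-t+\delta,t-\delta]$. By \eqref{cfun}, the following hold uniformly in $\omega$. The function
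\[
a(r)=g(r)\,(R/r)^n\,w_\omega(r)/w_\omega(R)
\]
is a bump at scale $R$. Moreover, $w_\omega(R)\lesssim R^{n-1}$, and
\[
w_\omega(R)\,(|r|/R)^{2n}\lesssim w_\omega(r)\,(1+|r|/R)^{2n}.
\]
Now $I_\omega=w_\omega(R)\int e^{itr}a(r)(r/R)^nu_\omega(r)\,dr$. The function $a^\flat(r)r^nu_\omega(r)$ has spectrum in $(-t,t)$, so we may replace $a$ by $a-a^\flat$. By \eqref{flat},
\begin{align*}
|I_\omega|&\lesssim(R\delta)^{-N}w_\omega(R)^{1/2}\int(1+|r|/R)^{n-N}|u_\omega|\,w_\omega^{1/2}\,dr\\
&\lesssim(R\delta)^{-N}R^{n/2}\Big(\int|u_\omega|^2w_\omega\,dr\Big)^{1/2}.
\end{align*}
Integration in $\omega$ and duality give \eqref{L2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-L1}]
Under $(A_{m_0})$, Theorem \ref{th-point} and \eqref{vol} give
\begin{equation}\label{L1up}
\int|k_t|\varphi_0\lesssim\|\psi\|_{(m_0)}\int_0^\infty\omega_0(t,h)(1+h)^{\nu-1}dh\lesssim\|\psi\|_{(m_0)}\,\tau^{(\nu-1)/2}.
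\end{equation}
If $\psi\in\mathcal S^{-\gamma}$, apply this to $\chi_0\psi$. Then apply Lemma \ref{lem-shell}, with $\delta=0$, to the bumps $R^\gamma\chi(\cdot/R)\psi$ for $R=2,4,\dots$, and sum.

For the lower bound, choose $g\in C_c^\infty(0,\infty)$ with $k_{\psi g}(e)\ne0$. Let $k'_t$ be the kernel of $e^{-it\sD}g(\sD)$. Theorem \ref{th-point} gives $|k'_t|\lesssim\tau^{-(\nu-1)/2}\varphi_0$. Hence
\[
0<|k_{\psi g}(e)|=\Big|\int k_t\,k'_t\,dx\Big|\lesssim\tau^{-(\nu-1)/2}\int|k_t|\varphi_0\,dx .\qedhere
\]
\end{proof}

Lemma \ref{lem-shell} also leads to the estimate at the critical regularity.

\begin{theorem}\label{th-crit}
Let $l\ge2$, $1<p<\infty$ and $\psi\in\mathcal S^{-(n-1)\sigma}$. Then $\|T_t\|_{p\to p}\lesssim\tau^{(\nu-1)\sigma}$.
\end{theorem}

\begin{proof}
Let $p<2$. The part $\chi_0\psi$ is handled by interpolating \eqref{L1up} with $L^2$. The rest of $T_t$ equals $\sum_RR^{-(n-1)\sigma}T^R$, where $R=2,4,\dots$ and $T^R=e^{it\sL}g_R(\sL)$, with $g_R$ a bump at scale $R$.

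Call $f$ an \emph{atom} if, for some $\delta\le1$, it is supported in $\{|x|\le\delta\}$ and satisfies $|f|\le\delta^{-n}$ and $|\int f\,d\mu|\le\delta$. We claim that
\begin{equation}\label{atom}
\|T^Rf\|_1\lesssim R^{(n-1)/2}\,\tau^{(\nu-1)/2}\min\big(R\delta,(R\delta)^{-1/2}\big).
\end{equation}
Put $f_R=\vartheta(\sL/R)f$, which is supported in $\{|x|\le\delta+1/R\}$. Then $T^Rf=\tilde T^Rf_R$, where $\tilde T^R$ is defined by the bump $g_R/\vartheta(\cdot/R)$.

\textbf{Step 1: $R\delta\le1$.} On compact sets $|\nabla\varphi_\lambda|\lesssim1+|\lambda|$. So by \eqref{inv} the kernel of $\vartheta(\sL/R)$ is $O(R^n)$ there, with gradient $O(R^{n+1})$. Hence $|f_R|\lesssim R^{n+1}\delta$ and $\|f_R\|_1\lesssim R\delta$. Lemma \ref{lem-shell} gives \eqref{atom}.

\textbf{Step 2: $R\delta>1$.} Let $\mathcal E=\{||x|-|t||\le2\delta\}$. Outside $\mathcal E$, the bound \eqref{atom} follows from Lemma \ref{lem-shell} and \eqref{schur}. On $\mathcal E$, consider the functions $u=e^{-\rho(H)}T^Rf$ and $u_0=e^{-\rho(H)}f_R$ on $X$, and put $u^*(x)=\sup_{k\in K}|u(kx)|$. By \eqref{vol},
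\[
\int_{\mathcal E}|T^Rf|\,d\mu=\int_{\mathcal E}|u|e^{-\rho(H)}dx\le\int_{\mathcal E}u^*\varphi_0\,dx\lesssim(\delta\tau^{\nu-1})^{1/2}\|u^*\|_2 .
\]
Let $\mathcal C$ be the Laplacian of $K$, acting on $X$ through left translations. For each $H$, the function $k\mapsto u(ke^H)$ lives on $K/M$, which has dimension $n-l$. Apply the Sobolev inequality on $K/M$ at scale $(R\delta)^{-1}$ and integrate in $H$:
\[
\|u^*\|_2\lesssim(R\delta)^{(n-l)/2}\big(\|u\|_2+(R\delta)^{-2n}\|\mathcal C^nu\|_2\big).
\]
Since $u$ is the image of $u_0$ under a bounded function of $\Delta_\rho$, which commutes with $\mathcal C$, we may replace $u$ by $u_0$ on the right. The vector fields generated by $K$ are linear in normal coordinates, and $u_0$ is supported in $\{|x|\le2\delta\}$. Hence, by elliptic regularity,
\[
\|\mathcal C^nu_0\|_2\lesssim\sum_{j\le2n}\delta^j\|(1+\Delta_\rho)^{j/2}u_0\|_2\lesssim(R\delta)^{2n}\delta^{-n/2}.
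\]
Altogether $\|T^Rf\|_{L^1(\mathcal E)}\lesssim R^{(n-1)/2}\tau^{(\nu-1)/2}(R\delta)^{(1-l)/2}$. As $l\ge2$, this proves \eqref{atom}.

\textbf{Step 3: interpolation.} Identify $S$ with $\R^n$ so that $\mu$ is the Lebesgue measure. Let $\chi_1\in C_c^\infty(\{|x|<1\})$ equal $1$ on $\{|x|\le\frac12\}$. Choose $x_j\in S$ such that the balls of radius $\frac12$ about them cover $S$ and those of radius $1$ have bounded overlap. Left translation by $x_j$ commutes with $\cL$ and multiplies $\mu$ by a constant $\mu_j$. Let $\ell^q$ carry the weights $\mu_j$, and put $J(f_j)=\sum_j(\chi_1f_j)(x_j^{-1}\cdot)$. Then $J$ maps $\ell^2(L^2(\R^n))$ to $L^2(S)$, and every $f\in L^p(S)$ is the image of a sequence of comparable norm in $\ell^p(L^p(\R^n))$.

The product of $\chi_1$ and an atom of $H^1(\R^n)$ is a bounded multiple of a left translate, by an element of a fixed compact set, of an atom in the above sense. So \eqref{atom} shows that the finite sums $\sum_RR^{-(n-1)z/2}T^RJ$ map $\ell^1(H^1(\R^n))$ to $L^1(S)$ with norm $O(\tau^{(\nu-1)/2})$ when $\Re z=1$. They are uniformly bounded from $\ell^2(L^2)$ to $L^2(S)$ when $\Re z=0$. Complex interpolation between $H^1$ and $L^2$ \cite{FS}, at $z=2\sigma$, completes the proof.
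\end{proof}

\section{$L^p$ norms for the distinguished Laplacian}\label{sec-Lp}

\begin{theorem}\label{th-Lp}
Let $1<p<\infty$ and $\gamma>(3n-2l)\sigma$. Suppose that $\psi\in C^l([0,\infty))$, $\psi\not\equiv0$, and $|\psi^{(j)}(r)|\le C(1+r)^{-\gamma}$ for $j\le l$. Then $\|T_t\|_{p\to p}\asymp\tau^{l\sigma}$ for all $t\in\R$.
\end{theorem}

We assume $1<p<2$ throughout this section.

\subsection{The upper bound}
Let $\Phi(\lambda)$ be a family of vectors in the spaces of $\pi_\lambda$, regarded as functions $\Phi(\lambda,v)$ on $V$. Put
\[
\|\Phi\|_{q,R}=\Big\|\Big(\int_{|\lambda|\le R}|\Phi(\lambda,\cdot)|^2d\lambda\Big)^{1/2}\Big\|_{L^q(V)} .
\]

\begin{lemma}\label{lem-CZ}
For $w\in W$ and $R>0$, the family $\Phi^w(\lambda)=U(\lambda,w\lambda)\Phi(w\lambda)$ satisfies
\[
\|\Phi^w\|_{p,R}\lesssim(1+R)^{(n-l)/2}\log^d(2+R)\,\|\Phi\|_{p,R}.
\]
\end{lemma}

\begin{proof}
First let $w=s_\alpha$. By (I1), after the substitution $\lambda\mapsto s_\alpha\lambda$, the map acts on each coset $uV_\alpha$ as a convolution of functions with values in $L^2(|\lambda|\le R)$. It is unitary on $L^2$. Its kernel $\kappa(v)$ is the operator of multiplication by the function in (I2), with $z=\lambda_\alpha$. By \eqref{cfun}, for $|v|\ge C|v'|$,
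\[
\|\kappa(v'v)-\kappa(v)\|+\|\kappa(vv')-\kappa(v)\|\lesssim\frac{(1+R)^{n_\alpha/2}}{|v|^{2\rho_\alpha}}\min\Big(1,(1+R)\frac{|v'|}{|v|}\Big).
\]
So H\"ormander's condition holds with constant $C(1+R)^{n_\alpha/2}\log(2+R)$. The vector-valued Calder\'on--Zygmund theorem on spaces of homogeneous type \cite{GLY} bounds the $L^p$ norm by a multiple of the $L^2$ norm plus this constant. Now integrate over $u\in V^\alpha$.

In general, factor $w$ along a reduced word $s_{\alpha_1}\cdots s_{\alpha_m}$. The roots $s_{\alpha_1}\cdots s_{\alpha_{j-1}}\alpha_j$ are distinct elements of $\Sigma_r^+$. Hence $m\le d$ and $\sum_jn_{\alpha_j}\le n-l$.
\end{proof}

The next estimate requires no smoothness of the multiplier.

\begin{proposition}\label{prop-slab}
Let $F$ be a bounded Borel function supported in $[0,R]$, let $Q\subset\mfa$ be a cube, and let $\eps>0$. Then
\[
\|1_{V\times Q}F(\sL)\|_{p\to p}\le C_{p,\eps}\,(1+R)^{3(n-l)\sigma+\eps}\,(R^l|Q|)^\sigma\,\|F\|_\infty .
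\]
\end{proposition}

\begin{proof}
For $f\in C_c(S)$ put $\pi_\lambda[f]=\int_Sf(x)e^{\rho(H_x)}\pi_\lambda(x)\,d\mu(x)$, and $Ef(\lambda)=\pi_\lambda[f]\eta(\lambda)$, with $\eta$ as in Theorem \ref{th-dec}. By \eqref{inv} and \eqref{kerL},
\[
\langle F(\sL)f,g\rangle=C\int F(|\lambda|)\,\langle\pi_\lambda[f]\one,\pi_\lambda[g]\one\rangle\,|\cc(\lambda)|^{-2}d\lambda .
\]
Theorem \ref{th-dec} gives $\Pi(\lambda)\pi_\lambda[f]\one=\Alt(Ef)(\lambda)$, and likewise for $g$. Using $W$-invariance to remove one of the two sums, we obtain
\[
\langle F(\sL)f,g\rangle=C\sum_w\det(w)\int F(|\lambda|)\,\langle(Ef)^w(\lambda),Eg(\lambda)\rangle_{L^2(V)}\,\frac{|\cc(\lambda)|^{-2}}{\Pi(\lambda)^2}\,d\lambda .
\]
The last quotient is $O((1+|\lambda|)^{n-l})$ by \eqref{cfun}. Apply the Cauchy--Schwarz inequality in $\lambda$, H\"older's inequality in $v$, and Lemma \ref{lem-CZ}:
\begin{equation}\label{bil}
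|\langle F(\sL)f,g\rangle|\lesssim\|F\|_\infty(1+R)^{3(n-l)/2}\log^d(2+R)\,\|Ef\|_{p,R}\,\|Eg\|_{p',R}.
\end{equation}

To estimate $E$, note that
\[
\big(\pi_\lambda(v'e^H)\Phi\big)(v)=e^{(\rho-i\lambda)(H)}\Phi(u),\qquad u=e^{-H}v'^{-1}ve^H,\quad du=e^{2\rho(H)}dv'.
\]
Consequently
\[
Ef(\lambda,v)=\int_V\eta(\lambda,u)\int_\mfa f_u(v,H)e^{-i\lambda(H)}dH\,du,\qquad f_u(v,H)=f(ve^Hu^{-1}e^{-H},H).
\]
The map $f\mapsto f_u$ is an isometry of every $L^q(S)$ and preserves the support in $H$. By Theorem \ref{th-dec}, \eqref{noncpt} and \eqref{HV}, the function $\sup_\lambda|\eta(\lambda,u)|$ is integrable on $V$. By Minkowski's inequality, it remains to estimate the Fourier transform in $H$ for fixed $u$ and $v$. The H\"older and Hausdorff--Young inequalities give
\[
\|Ef\|_{p,R}\lesssim R^{l\sigma}\|f\|_p .
\]
If $g$ is supported in $V\times Q$, the Plancherel formula and H\"older's inequality give
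\[
\|Eg\|_{p',R}\lesssim|Q|^\sigma\|g\|_{p'} .
\]

Thus \eqref{bil} proves the proposition, for every $p\in(1,2)$, with $(1+R)^{3(n-l)/2}\log^d(2+R)$ in place of $(1+R)^{3(n-l)\sigma+\eps}$. Use this for an exponent close to $1$, and interpolate with the bound $\|F\|_\infty$ on $L^2$.
\end{proof}

\begin{corollary}\label{cor-mult}
Let $\gamma>(3n-2l)\sigma$, let $m>l\sigma$ be an integer, and let $0<R\le1\le Rh$. If $F\in C^m(\R)$ is even and $|F^{(j)}(r)|\le h^j(1+|r|/R)^{-\gamma}$ for $j\le m$, then $\|F(\sL)\|_{p\to p}\lesssim(Rh)^{l\sigma}$.
\end{corollary}

\begin{proof}
Write $F=\sum_{j\ge0}F_j$, where $F_0=F*\vartheta_h$ and $F_j=F*(\vartheta_{2^jh}-\vartheta_{2^{j-1}h})$. Taylor's formula gives $|F_j(r)|\lesssim2^{-jm}(1+|r|/R)^{-\gamma}$. Split $F_j$ over the sets $|r|\le R$ and $2^{q-1}R<|r|\le2^qR$, $q\ge1$. For small $\eps$, Proposition \ref{prop-slab} yields
\begin{align*}
\|1_{V\times Q}F_j(\sL)\|_{p\to p}&\lesssim2^{-jm}(R^l|Q|)^\sigma\sum_{q\ge0}2^{q((3n-2l)\sigma+\eps-\gamma)}\\
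&\lesssim2^{-jm}(R^l|Q|)^\sigma .
\end{align*}
Tile $\mfa$ by cubes $Q$ of side $2^jh$. By finite propagation speed, the restriction of $F_j(\sL)f$ to $V\times Q$ depends only on the restriction of $f$ to $V\times3Q$. Summing $p$-th powers gives $\|F_j(\sL)\|_{p\to p}\lesssim2^{-j(m-l\sigma)}(Rh)^{l\sigma}$, which is summable in $j$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{th-Lp}]
Let $F(r)=e^{it|r|}\psi(|r|)$. For $r\ne0$,
\[
F(r)=(1-\chi_0(\tau r))F(r)+\psi(0)\chi_0(\tau r)+\sum_{j\ge0}\big(F(r)-\psi(0)\big)\chi(2^j\tau r).
\]
Apply Corollary \ref{cor-mult} with $m=l$. For the first term take $R=1$ and $h=\tau$, which gives $O(\tau^{l\sigma})$. For the second take $h=1/R=\tau$, which gives $O(1)$. For $2^j$ times the $j$-th term of the sum take $h=1/R=2^j\tau$, so that this term contributes $O(2^{-j})$.
\end{proof}

\subsection{The lower bound}
Fix a simple root $\alpha$. The sum of the root spaces other than $\mfg_{-\alpha}$ contains the commutator of the Lie algebra of $V$. So there is a homomorphism $\zeta:V\to\R$ with $X_{\alpha,1}\zeta=1$ which is annihilated by all other fields in \eqref{L}. Put $e_j(v)=e^{i2^{-j}\zeta(v)}$.

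Choose orthonormal coordinates $H=(y,y')\in\R\times\R^{l-1}$ with $\alpha(H)=-|\alpha|y$, and put $z_j=j\log2/|\alpha|$. By \eqref{L},
\begin{equation}\label{wall}
\cL\big(e_j(v)f(H)\big)=e_j(v)\big(-\Delta_\mfa+e^{2|\alpha|(y-z_j)}\big)f(H).
\end{equation}
Different characters thus see a wall at different positions $y=z_j$. The following lemma is a case of transference \cite{CW}. It is modelled on the fact that an operator-valued Fourier multiplier has $R$-bounded range \cite{CP}.

\begin{lemma}\label{lem-R}
Let $1<q\le2$, let $F\in C_c^\infty(0,\infty)$, and regard $T=F(\sL)$ as the integral operator \eqref{kerL}. Let $f_j,g_j$ be finitely many continuous, rapidly decreasing functions on $\mfa$ with $T(e_jf_j)=e_jg_j$. Then
\[
\Big\|\Big(\sum|g_j|^2\Big)^{1/2}\Big\|_{L^q(\mfa)}\le C_q\|T\|_{q\to q}\Big\|\Big(\sum|f_j|^2\Big)^{1/2}\Big\|_{L^q(\mfa)} .
\]
\end{lemma}

\begin{proof}
By \eqref{kerL} and \eqref{L1up}, $Tf(x)=\int_Sf(xx')\,d\kappa(x')$ for a finite measure $\kappa$. Let $V_m=e^{-mH_0}V_0e^{mH_0}$, where $V_0\subset V$ is a ball and $H_0\in\mfa^+$. Then $|V_mv\triangle V_m|/|V_m|\to0$ for every $v\in V$.

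Put $f=\sum e_jf_j$ and $f^*=\sum|f_j|$. By Minkowski's inequality, $\|T(1_{V_m}f)-1_{V_m}Tf\|_q$ is at most
\[
\int_S\Big(\int_\mfa f^*(H+H')^q\,\big|V_me^Hv'^{-1}e^{-H}\triangle V_m\big|\,dH\Big)^{1/q}d|\kappa|(v'e^{H'}).
\]
By dominated convergence this is $o(|V_m|^{1/q})$. The values of $\zeta$ on $V_m$ become equidistributed modulo any period. Therefore $|V_m|^{-1}\|1_{V_m}f\|_q^q$ tends to the integral over $\mfa$ of the mean value of $u\mapsto|\sum e^{i2^{-j}u}f_j(H)|^q$. By the inequality for lacunary series \cite[Ch.~V, Theorem 8.20]{Zyg}, this limit is comparable to $\|(\sum|f_j|^2)^{1/2}\|_q^q$. The same holds for $Tf=\sum e_jg_j$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{th-Lp}]
\textbf{Step 1: reductions.} By symmetry and interpolation, $\|T_t\|_{p\to p}\ge\|T_t\|_{2\to2}=\|\psi\|_\infty$. So we may assume that $|t|$ is large. Choose a real $\psi_0\in C_c^\infty(0,\infty)$, supported where $\psi\ne0$ and equal to $1$ on an open interval $I$. By Corollary \ref{cor-mult}, $(\psi_0/\psi)(\sL)$ is bounded on $L^p$. As $\cL$ commutes with complex conjugation, it suffices to bound from below the norm of $T=e^{-it\sL}\psi_0(\sL)$ for large $t>0$.

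If $u$ is smooth and bounded and $\cL u=r^2u$, then $F(\sL)u=F(r)u$ for every even Schwartz function $F$. When $F$ has compact spectrum, this follows from uniqueness and finite speed for the wave equation. The general case follows by density and \eqref{L1up}.

\textbf{Step 2: wave packets.} For $\mu>0$, the Macdonald function $K_{i\mu/|\alpha|}(e^{|\alpha|y}/|\alpha|)$ is a bounded solution of $-E''+e^{2|\alpha|y}E=\mu^2E$. Use its power series for $y\le0$ and its integral representation for $y>0$. They show that a suitable multiple has the form
\[
E_\mu(y)=e^{i\mu y}\beta_+(\mu,y)+e^{-i\mu y}\beta_-(\mu,y),
\]
where $\beta_-=0$ for $y>0$, $\beta_+\to1$ as $y\to-\infty$, and $|\partial_\mu^m\beta_\pm|\le C_m\min(1,e^{-y})$, locally uniformly in $\mu$.

Write $\lambda=(\mu,\lambda')$, and fix a nonzero $a\in C_c^\infty(\{\mu>\frac34|\lambda|,\ |\lambda|\in I\})$. For $j\ge0$ define
\[
u_{j,t}(H)=\int a(\lambda)\,e^{-it|\lambda|}\,e^{i\mu z_j}E_\mu(y-z_j)\,e^{i\lambda'\cdot y'}d\lambda .
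\]
By \eqref{wall} and Step 1,
\begin{equation}\label{evol}
T(e_ju_{j,0})=e_ju_{j,t},\qquad T^*(e_ju_{j,t})=e_ju_{j,0}.
\end{equation}
Let $H^j=(2z_j-y,y')$ be the reflection of $H$ in the $j$-th wall. Then $u_{j,t}(H)=I_+(H)+I_-(H^j)$, where
\[
I_\pm(Z)=\int a(\lambda)\,\beta_\pm(\mu,y-z_j)\,e^{i(\lambda(Z)-t|\lambda|)}d\lambda .
\]
The amplitudes stay in a bounded subset of $C_c^\infty$. In particular each $u_{j,t}$ is continuous and rapidly decreasing.

\textbf{Step 3: the data.} Let $t=0$. Then $|I_\pm(Z)|\lesssim(1+|Z|)^{-N}$. The term $I_-$ occurs only for $y\le z_j$, and there $|H^j|\ge|H|$. Hence
\begin{equation}\label{data}
|u_{j,0}(H)|\lesssim(1+|H|)^{-N}\quad\text{uniformly in }j.
\end{equation}
As $j\to\infty$, $u_{j,0}(H)$ tends to $\int a(\lambda)e^{i\lambda(H)}d\lambda$. So $\|u_{j,0}\|_2\gtrsim1$ for large $j$. By \eqref{evol} and Lemma \ref{lem-R}, applied to $T^*$ with $q=2$, also $\|u_{j,t}\|_2\gtrsim1$ for large $j$, uniformly in $t$.

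\textbf{Step 4: the reflected waves.} Let $t$ be large, let $J=\{j:t/8\le z_j\le t/4\}$, and put $\mathcal G=(\sum_{j\in J}|u_{j,t}|^2)^{1/2}$. Then $|J|\asymp t$, so $\|\mathcal G\|_2^2\gtrsim t$. We claim that
\begin{equation}\label{sup}
\|\mathcal G\|_\infty\lesssim t^{-(l-1)/2}.
\end{equation}
The standard estimate for the Euclidean wave kernel is
\[
|I_\pm(Z)|\lesssim t^{-(l-1)/2}(1+||Z|-t|)^{-N}.
\]
If the first coordinate of $Z$ is at most $t/2$, the gradient $Z-t\lambda/|\lambda|$ of the phase has length $\gtrsim t+|Z|$. In that case $I_\pm(Z)=O(t^{-N})$.

For $y>t/2$ and $j\in J$, the amplitude of $I_+$ is $O(e^{-t/4})$. Thus $I_+(H)=O(t^{-N})$ for all $H$. Also $I_-(H^j)=O(t^{-N})$, unless $2z_j-y>t/2$ and $|H^j|\le2t$. For fixed $H$, the indices $j$ satisfying these two conditions form an interval, along which $|H^j|$ increases by at least a fixed constant at each step. So the sum of $(1+||H^j|-t|)^{-2}$ over them is bounded. This proves \eqref{sup}.

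It follows that
\[
\|\mathcal G\|_p\ge\|\mathcal G\|_2^{2/p}\,\|\mathcal G\|_\infty^{1-2/p}\gtrsim t^{1/p+(l-1)\sigma}.
\]
On the other hand, \eqref{data} gives $\|(\sum_{j\in J}|u_{j,0}|^2)^{1/2}\|_p\lesssim t^{1/2}$. By \eqref{evol} and Lemma \ref{lem-R},
\[
\|T\|_{p\to p}\gtrsim t^{1/p-1/2+(l-1)\sigma}=t^{l\sigma}.\qedhere
\]
\end{proof}

\begin{remark}\label{rem-gap}
The lower bound $\tau^{l\sigma}$ does not use the decay of $\psi$. For a bump $g$ at scale $R\ge1$, Lemma \ref{lem-shell} and the upper bound in Theorem \ref{th-Lp} give
\[
\|e^{it\sL}g(\sL)\|_{p\to p}\lesssim\min\big(R^{(n-1)\sigma}\tau^{(\nu-1)\sigma},\ R^{(3n-2l)\sigma+\eps}\tau^{l\sigma}\big).
\]
Taking geometric means, we see that for $p\ne2$ and every $\psi\in\mathcal S^{-\gamma}$ with $\gamma>(n-1)\sigma$, the growth exponent of $T_t$ is strictly smaller than $(\nu-1)\sigma$. We do not know whether it equals $l\sigma$ in the whole range $\gamma\ge(n-1)\sigma$.
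\end{remark}

\end{document}
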